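# The inverse problem for derived Picard groups of finite dimensional algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every affine group scheme $G$ of finite type over any field is the outer automorphism group of a finite dimensional algebra whose derived Picard group is exactly $G\times\mathbb Z$. Over an algebraically closed field, all open subgroups of $G$ occur as Picard groups within a single derived equivalence class of triangular algebras. Finally, the group of components of a derived Picard group need not be finitely generated. This happens for an algebra of dimension $72$ with two simple modules, all of whose tilting complexes we determine.

## 1. Introduction

Our principal aim is to decide which algebraic groups occur as symmetry groups of derived categories of finite dimensional algebras. Huisgen-Zimmermann and Saorín [15], and independently Rouquier [22], proved that the identity component $\operatorname{Out}(A)^0$ of the outer automorphism group of such an algebra is a derived invariant. Yekutieli [25] then showed that the derived Picard group $\operatorname{DPic}(A)$ is a locally algebraic group with identity component $\operatorname{Out}(A)^0$. These results raise three questions. Which values does the invariant take? Does any larger part of the Picard group survive derived equivalence? And is the discrete group $\operatorname{DPic}(A)/\operatorname{Out}(A)^0$ finitely generated?

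The first question has a complete answer (Theorem 8). For every affine group scheme $G$ of finite type over any field, there is an algebra $A$ with
$$\operatorname{Out}(A)\cong G\qquad\text{and}\qquad \operatorname{DPic}(A)\cong G\times\mathbb Z,$$
the second factor being generated by the shift. The group may be disconnected or non-reduced. This also determines the Lie algebras of the form $HH^1(A)$ (Corollary 9). As for the second question, every group between $G^0$ and $G$ is the Picard group of some member of one derived equivalence class of algebras of finite global dimension (Theorem 11).

Earlier work computes these groups for particular classes of algebras. See [14, 24] for monomial algebras, [20] for hereditary algebras, [23] for local algebras and Brauer trees, and [6] for categories attached to surfaces. Realization theorems are known for automorphism groups of nonassociative algebras [13, 19] and of projective varieties [12]. Two further obstacles arise in the present setting. All unwanted tilting complexes have to be excluded, and the socle elements which exclude them tend to create unipotent outer automorphisms. We overcome both by placing a tensor description of $G$ inside a random quiver, in such a way that these automorphisms become inner.

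The third question has a negative answer (Theorem 16). We attach an algebra with two simple modules to any triple of matrices with trivial cubes. Its tilting complexes are parametrized by the braid group on three strands, and mutation changes the triple by Hurwitz moves. Up to finite groups, the component group is therefore the stabilizer of the triple. For a suitable triple, this stabilizer is virtually the product of $\mathbb Z$ with a free group of infinite rank. The corresponding phenomenon for automorphism groups of projective varieties was discovered by Lesieutre [18]; see [9] for rational surfaces. Infinite families of derived equivalent algebras of equal dimension were found in [7].

We do not classify the infinite component groups which occur. Nor do we decide whether two groups with the same identity component, not contained in a common one, are always Picard groups of derived equivalent algebras.

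Throughout, $k$ is a field, algebras are finite dimensional over $k$, and modules are right modules. Paths are composed like maps, so a path from $u$ to $v$ is a map from $P_u=e_uA$ to $P_v$. We write $J$ for the radical and $A_R=A\otimes_kR$. The group $\operatorname{Out}(A)=\operatorname{Aut}(A)/\operatorname{Inn}(A)$ is viewed as an affine group scheme. For basic $A$, the outer automorphisms form the Picard group. Finally, $\operatorname{DPic}(A)$ is the group of isomorphism classes of two-sided tilting complexes [21].

## 2. Affine group schemes as derived Picard groups

We compute outer automorphism groups on points with values in commutative local $k$-algebras $R$.

**Observation 1.** *Let $A$ be given by a quiver with admissible relations.*

1. *Up to an inner automorphism, every $R$-automorphism of $A_R$ permutes the idempotents $e_u$ according to an automorphism of the quiver.*
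2. *If a group scheme $G$ of finite type acts on $A$, and $G(R)\to\operatorname{Aut}_R(A_R)/\operatorname{Inn}(A_R)$ is bijective for all local $R$, then $\operatorname{Out}(A)\cong G$.*

*Proof.* Over the residue field, an automorphism $\varphi$ sends $e_u$ to $\bar we_{\pi(u)}\bar w^{-1}$, for a unit $\bar w$ and a permutation $\pi$ which preserves the quiver. Lift $\bar w$ to $w\in A_R$. Then $y=\sum_u\varphi(e_u)we_{\pi(u)}$ is a unit, and $\varphi(e_u)y=ye_{\pi(u)}$. This proves (1). Part (2) follows by sheafification, since the functors involved commute with filtered colimits. ∎

Fix an affine group scheme $G$ of finite type and a faithful representation $U\neq0$. Set $V=U\oplus U^*$. Then $G$ is a closed subgroup of $\operatorname{SL}(V)$ which preserves a nondegenerate bilinear form $\langle\ ,\ \rangle$. The next lemma is a variant of Chevalley's stabilizer theorem.

**Lemma 2.** *There are positive integers $j_1,\dots,j_m$ and a nonzero subspace $I\subseteq\bigoplus_{s=1}^mV^{\otimes j_s}$ whose scheme-theoretic stabilizer in $\operatorname{GL}(V)$ is $G$.*

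*Proof.* The subscheme $G$ is closed in $\operatorname{End}(V)$. Let $\mathfrak b=(f_1,\dots,f_r)$ be its ideal, and choose $d$ larger than all $\deg f_i$. Let $\mathcal O$ be the space of polynomials on $\operatorname{End}(V)$ of degree at most $d$ without constant term. The group $\operatorname{GL}(V)$ acts on $\mathcal O$ by right translation, and $G$ preserves $\mathfrak b\cap\mathcal O$.

Conversely, suppose that $g\in\operatorname{GL}(V_R)$ preserves $(\mathfrak b\cap\mathcal O)_R$. Evaluating translates at the identity shows that every element of $\mathfrak b\cap\mathcal O$ vanishes at $g$. This applies to the products of the $f_i$ with the matrix coordinates. The entries of $g$ generate the unit ideal, so $f_i(g)=0$ for all $i$, and $g\in G(R)$.

The linear forms on $\operatorname{End}(V)$ form a sum of copies of $V$. Hence $\mathcal O$ is a quotient of a sum of positive tensor powers of $V$. Let $I$ be the preimage of $\mathfrak b\cap\mathcal O$. ∎

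We first record these data in a quiver $H$, some of whose arrows are called *thick*. Put $j_0=1$. Join a vertex $o$ to a vertex $o'$ by the following paths, which are disjoint apart from their ends:

- paths $q_0,\dots,q_m$, where $q_s$ has length $2j_s+1$ and its even-numbered arrows are thick;
- a path $q$ of length two, whose second arrow is thick.

Add two vertices $\eta,\eta'$. For each thick arrow $a$, add an arrow from $\eta$ to its tail and an arrow from its head to $\eta'$. This creates a path $r_a$ of length three from $\eta$ to $\eta'$. No head of a thick arrow is the tail of a thick arrow. Therefore no arrow of $H$ joins non-consecutive vertices of any of the paths $q,q_s,r_a$.

A *coloured quiver* has no loops and at most one arrow between any two vertices, regardless of direction, and each arrow is red or blue. Thus a vertex has one of five *positions* relative to another vertex. Colour all arrows of $H$ blue.

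**Lemma 3.** *For all large $n$, there is a coloured quiver $Q$ on $n$ vertices which contains $H$ as a full subquiver and has the following properties.*

(a) *The underlying graph has no nontrivial automorphism.*

(b) *Given at most four vertices, and a position relative to each of them, at least $n/5000$ further vertices outside $H$ have these positions.*

*Proof.* Treat the pairs of vertices independently. Draw no arrow with probability $1/2$, and each of the four possible arrows with probability $1/8$. We check that each requirement holds with probability tending to $1$.

For (a) this is the theorem of Erdős and Rényi [11]. Each of $\lfloor n/|H|\rfloor$ disjoint blocks of vertices spans a copy of $H$ with a fixed positive probability, so some block does. In (b) there are $O(n^4)$ prescriptions. For each, the number of vertices realizing it is binomial with mean at least $(n-4)/4096$. Chernoff's bound finishes the proof. ∎

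Fix such a quiver, with $(n/5000)^2>n$. The arrows which are not thick are called *plain*, and from now on the word "blue" is reserved for plain arrows.

For each arrow $a\colon u\to v$ we choose a cycle $b_a$ of length three at $u$, using Lemma 3(b).

- If $a$ is plain, $b_a$ is a blue cycle $u\to l\to l'\to u$, where $l,l'$ are distinct from $v$ and not adjacent to $v$. There are more than $n$ candidates, so we may choose different paths $b_a$ for different $a$.
- If $a$ is thick, $b_a$ consists of $a$ followed by blue arrows $v\to l'\to u$, with $l'\notin H$.

Put $z_a=ab_a$. This is a path of length four parallel to $a$.

A path $u\to l\to v$ is called *short* if its first arrow is red, its second arrow is plain, and there is no arrow $u\to v$. The short paths and the paths $z_a,q,q_s,r_a$ are called *distinguished*. Let $\mathcal P$ be the set of their subpaths. It contains all vertices and arrows.

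**Lemma 4.**

1. *No distinguished path is a proper subpath of another.*
2. *The only path in $\mathcal P$ of length at least two which is parallel to an arrow $a$ is $z_a$.*
3. *The only path in $\mathcal P$ obtained by extending $b_a$ by an arrow, at either end, is $z_a$.*

*Proof.* (1) Short paths begin with a red arrow, and no subpath of length two of another distinguished path does so. The $z_a$ all have the same length, and they alone contain cycles. The remaining paths lie in $H$ and run from the source $o$ to $o'$, or from the source $\eta$ to $\eta'$. So they are not proper subpaths of each other. Each contains a thick arrow. If $z_a$ contains a thick arrow, then all its subpaths of length at least two meet a vertex outside $H$.

(2) For short paths this holds by definition, and for subpaths of $q,q_s,r_a$ it holds because $H$ is full. Two consecutive arrows of a triangle are not parallel to an arrow, since $Q$ has no 2-cycles. Every other proper subpath of $z_a$ of length at least two is closed, or runs from $l$ or $l'$ to $v$ with $a$ plain.

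(3) Such a path contains a cycle, so it is some $z_{a'}$. If it begins with $b_a$, then $a'=a$. If it ends with a cycle, then $a'$ is thick, whereas the last arrow of $b_a$ is blue. ∎

**Definition.** Put $V_a=V$ for thick $a$, and $V_a=k$ for plain $a$. For a path $p$, let $V_p$ be the tensor product of the spaces of its arrows. Make $\widehat A=\bigoplus_{p\in\mathcal P}V_p$ an algebra by concatenation, setting paths outside $\mathcal P$ equal to zero. Let $\mathcal R$ be the span of the following:

(R1) for each pair $u,v$, the sum of all short paths from $u$ to $v$;

(R2) the differences of corresponding vectors in $V_{r_a}=V$ and $V_{r_{a'}}=V$, for thick $a,a'$;

(R3) the differences of corresponding vectors in $V_q=V$ and $V_{q_0}=V$;

(R4) the subspace $I$ of $\bigoplus_{s\ge1}V_{q_s}$;

(R5) the kernel of $\langle\ ,\ \rangle$ on $V_{z_a}=V\otimes V$, for thick $a$.

By Lemma 4(1), the radical of $\widehat A$ annihilates $\mathcal R$ on both sides. So $\mathcal R$ is an ideal. We set $A=\widehat A/\mathcal R$.

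The group $G$ acts on $A$ through the thick arrows. The image $Z_a$ of $V_{z_a}$ in $A$ is one-dimensional, and $JZ_a=Z_aJ=0$. The relations (R1) serve to rigidify the plain arrows.

**Lemma 5.** *Let $c$ be a function from the plain arrows to an abelian group. Suppose that $c(u,l)+c(l,v)$ has the same value on any two short paths $u\to l\to v$ with the same ends. Then $c(u,v)=\lambda+f(v)-f(u)$ for a constant $\lambda$ and a function $f$ on the vertices.*

*Proof.* Fix distinct vertices $l,l'$. Call $u$ a source for this pair if it has red arrows to both, and call $v$ a target if it receives plain arrows from both. If a source $u$ is not adjacent to a target $v$, then
$$c(u,l)-c(u,l')=c(l',v)-c(l,v).$$
By Lemma 3(b), any two sources admit a target adjacent to neither, and any target admits a source not adjacent to it. So, for all sources and targets, both sides equal one value $\delta(l,l')$. Any three vertices receive red arrows from a common vertex. Hence $\delta(l,l')=f(l)-f(l')$ for some $f$.

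The function $c(u,v)-f(v)+f(u)$ now agrees on red arrows with the same tail, and on plain arrows with the same head. Any two heads receive red arrows from a common vertex, so this function is constant. ∎

**Proposition 6.** *The action of $G$ induces an isomorphism $G\cong\operatorname{Out}(A)$.*

*Proof.* Let $\varphi$ be an automorphism of $A_R$, with $R$ local. By Observation 1 and Lemma 3(a), we may assume that it fixes every $e_u$. For an arrow $a\colon u\to v$, Lemma 4(2) gives $e_vAe_u=V_a\oplus Z_a$. Write the restriction of $\varphi$ to $(V_a)_R$ accordingly as $g_a+\psi_a$.

The ideal $J_R$ is generated by the spaces $e_vA_Re_u$ with $u\ne v$, so $\varphi$ preserves it. Thus the $g_a$ are invertible. Since $J$ annihilates the $Z_a$, the map $\varphi$ acts on products of two or more arrows as the $g_a$ do. Hence the family $(g_a)$ preserves $\mathcal R_R$ and defines an automorphism of $A_R$. It differs from $\varphi$ by an automorphism which adds to each arrow an element of the corresponding $(Z_a)_R$.

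Every automorphism of the latter kind is inner. Indeed, let $b\in(V_{b_a})_R$. By Lemma 4(3), conjugation by $1+b$ sends $x\in(V_a)_R$ to $x-xb$ and fixes all other arrows. The multiplication $V_a\times V_{b_a}\to Z_a$ is a perfect pairing. So these conjugations yield all maps $(V_a)_R\to(Z_a)_R$, independently for the various $a$.

We may therefore assume that $\varphi$ is given by $(g_a)$. It preserves each $(V_p)_R$, and hence each of the relation spaces (R1)–(R5) separately. By (R1), it multiplies all short paths with given ends by the same unit. Lemma 5 allows us to conjugate by an element of $\bigoplus_uR^\times e_u$, so that all plain arrows are multiplied by one unit $\lambda$. Now (R2) shows that the $g_a$ for thick $a$ are all equal, say to $g$. Relation (R3) gives $\lambda g=\lambda^2g$, so $\lambda=1$. By (R4) and Lemma 2, we have $g\in G(R)$.

Finally, suppose that $g\in G(R)$ acts by an inner automorphism. The conjugating unit commutes with all $e_u$. It therefore acts on $J_R/J_R^2$ as an element of $\bigoplus_uR^\times e_u$ does. This element centralizes the plain arrows, which connect all vertices, so it is a scalar. Thus $g=1$, and Observation 1(2) applies. ∎

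Next we exclude all nontrivial tilting complexes. The comparison of the two ends of a complex below is the argument used for local algebras in [23].

**Proposition 7.** *For every field extension $K$ of $k$, each tilting complex over $A_K$ is a shift of a projective generator.*

*Proof.* For any two distinct vertices $u,v$, there is a nonzero element $z\in e_vAe_u$ with $Jz=zJ=0$. If there is an arrow $a\colon u\to v$, take $z\in Z_a$. Otherwise Lemma 3(b) gives at least two short paths from $u$ to $v$, and each of them is nonzero modulo their sum.

Let $T$ be a tilting complex with radical differentials. Suppose that its extreme nonzero terms are $T^i$ and $T^j$, with $i<j$. Choose summands $P_v$ of $T^i$ and $P_u$ of $T^j$.

If $u=v$, the composite $T^i\to P_u\to T^j$ is a chain map $T\to T[j-i]$. It is not radical, so it is not null-homotopic.

If $u\ne v$, the composite $T^j\to P_u\xrightarrow{z}P_v\to T^i$ is annihilated by the differentials on both sides. It is thus a nonzero chain map $T\to T[i-j]$. For degree reasons, there are no nonzero homotopies between these complexes.

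Both cases contradict the tilting property. ∎

**Theorem 8.** *Let $G$ be an affine group scheme of finite type over a field $k$. There is a connected finite dimensional $k$-algebra $A$, given by a quiver with relations, such that $\operatorname{Out}(A)\cong G$ as group schemes and*
$$\operatorname{DPic}(A_K)\cong G(K)\times\mathbb Z$$
*for every field extension $K$ of $k$. Every algebra derived equivalent to $A$ is Morita equivalent to $A$.*

*Proof.* The first assertion is Proposition 6, and the last follows from Proposition 7. By Proposition 7, a two-sided tilting complex over $A_K$ has cohomology in a single degree, and this cohomology is an invertible bimodule. Since $A_K$ is basic, its Picard group is its group of outer automorphisms, which is $G(K)$. ∎

**Corollary 9.** *The Lie algebras $HH^1(A)$ of finite dimensional $k$-algebras are precisely the Lie algebras of affine group schemes of finite type. In characteristic zero these are the algebraic Lie algebras. In positive characteristic, every finite dimensional restricted Lie algebra occurs.*

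*Proof.* The Lie algebra of $\operatorname{Aut}(A)$ consists of the derivations. The subgroup $\operatorname{Inn}(A)$ is smooth, and its Lie algebra consists of the inner derivations. Thus $HH^1(A)=\operatorname{Lie}\operatorname{Out}(A)$, and Theorem 8 applies. Every finite dimensional restricted Lie algebra is the Lie algebra of a finite group scheme [8, II, §7]. ∎

## 3. Picard groups within one derived equivalence class

We now turn to triangular algebras, that is, algebras whose quivers have no oriented cycles. They have finite global dimension. Retain $G$, $V$ and $I$, and set $W=V\oplus ke$, where $G$ fixes $e$.

**Lemma 10.** *There are $d\ge3$ and a subspace $N\subseteq W^{\otimes d}$ such that, for $R$ local, the stabilizer of $N_R$ in $\operatorname{GL}(W_R)$ is $R^\times\times G(R)$.*

*Proof.* For large $D$, choose distinct subsets of $\{1,\dots,D\}$ of cardinalities $j_1,\dots,j_m$. Embed $V^{\otimes j_s}$ in $W^{\otimes D}$ by using the positions of the $s$-th subset and filling the others with $e$. This embeds $I$ as a subspace $I'$. Set $N=ke\otimes V\otimes I'$.

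Contraction with linear forms shows that an element stabilizes $N_R$ if and only if it stabilizes each of the three factors. After multiplication by a unique scalar, such an element fixes $e$ and belongs to $\operatorname{GL}(V_R)$. Now apply Lemma 2. ∎

**Theorem 11.** *Every affine group scheme $G$ of finite type over $k$ is the outer automorphism group of a triangular algebra. If $k$ is algebraically closed, there are mutually derived equivalent basic triangular algebras $B_L$, indexed by the open subgroups $L$ of $G$, with $\operatorname{Out}(B_L)\cong L$.*

*Proof.* For the first assertion take $\Omega=\emptyset$. For the second take $\Omega=G/G^0$, and choose $U$ to contain the permutation representation, with basis $(w_c)_{c\in\Omega}$.

Consider vertices $u_0,\dots,u_d,v_0,\dots,v_d$. Between them, place copies $\alpha_i\colon u_{i-1}\to u_i$ and $\beta_i\colon v_{i-1}\to v_i$ of the arrow space $W$, and single arrows $\gamma_i\colon u_i\to v_i$. For each $c\in\Omega$, add vertices $y_c,z_c$ and an arrow $\delta_c\colon y_c\to u_0$. Given a subset $\Theta\subseteq\Omega$, add an arrow $y_c\to z_c$ if $c\in\Theta$, and an arrow $z_c\to y_c$ otherwise. Define $B(\Theta)$ by the relations
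$$\gamma_i\alpha_i(w)=\beta_i(w)\gamma_{i-1},\qquad \beta_{i+1}(w)\beta_i(w')=\beta_{i+1}(w')\beta_i(w),\qquad \alpha_1(w_c)\delta_c=0,$$
together with the subspace $N$ of the paths from $u_0$ to $u_d$.

Each $B(\Theta)$ is derived equivalent to $B(\emptyset)$, by the reflection of [5]. Indeed, over $B(\emptyset)$, replace $P_{z_c}$ by the cone $C_c$ of $P_{z_c}\to P_{y_c}$ for each $c\in\Theta$. The resulting objects still generate. Composition with $P_{z_c}\to P_{y_c}$ is bijective on maps to every $P_u$ with $u\neq z_c$, so $C_c$ has no maps to shifts of these projectives. Moreover, $C_c$ is the simple module at $y_c$. Hence we obtain a tilting complex with endomorphism algebra $B(\Theta)$.

Now let $\varphi$ be an automorphism of $B(\Theta)_R$ which permutes the vertex idempotents. It fixes the $u_i$ and $v_i$, and permutes the remaining arms by a permutation $\pi$ of $\Omega$ which preserves $\Theta$. No arrow is parallel to a longer path, so $\varphi$ is linear on the arrow spaces. The single arrows form a forest. After an inner adjustment, $\varphi$ therefore permutes them without scalar factors.

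The first relation shows that $\varphi$ acts on $\alpha_i$ and $\beta_i$ by the same map $g_i$. By the second, $\psi=g_{i+1}g_i^{-1}$ satisfies $\psi(w)w'=\psi(w')w$ in the symmetric algebra of $W_R$. Substituting pairs of basis vectors shows that $\psi$ is a scalar. Conjugation by units which are constant on each pair $u_i,v_i$ rescales the $g_i$ independently. So we may assume that they all equal one map $g$, which by Lemma 10 may be taken in $G(R)$.

The third relation says that $g$ induces $\pi$ on $\Omega$. Conversely, every $g\in G(R)$ which preserves $\Theta$ defines an automorphism. This automorphism is inner only if $g$ is a scalar, that is, only if $g=1$. Thus $\operatorname{Out}(B(\Theta))$ is the stabilizer of $\Theta$ in $G$. Take $B(\emptyset)$ for the first assertion, and $B_L=B(L/G^0)$ for the second. ∎

## 4. Braids and the components of the derived Picard group

In this section $k$ is algebraically closed. Let $\Lambda$ have two vertices, loops $x$ at $1$ and $y$ at $2$, and arrows $a\colon1\to2$ and $b\colon2\to1$. The relations are
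$$ax=xb=ya=by=0,\qquad x^3=(ba)^3,\qquad y^3=(ab)^3.$$
This is the Brauer graph algebra of a line with two edges and all multiplicities three. It is symmetric of dimension $18$, its socle is spanned by $x^3$ and $y^3$, and its Cartan matrix is $\left(\begin{smallmatrix}6&3\\3&6\end{smallmatrix}\right)$.

**Definition.** Let $W$ be a finite dimensional vector space, and let $\mathbf g=(g_1,g_2,g_3)$ be a triple in $\operatorname{GL}(W)$ with $g_i^3=1$. Obtain $A_{\mathbf g}$ from $\Lambda$ by adjoining loops $w_i$ at the vertices $i=1,2$, depending linearly on $w\in W$. The additional relations are $w_iw'_i=0$ and
$$xw_1=(g_1w)_1x,\qquad aw_1=w_2a,\qquad bw_2=(g_2w)_1b,\qquad yw_2=(g_3w)_2y.$$

The assignment $x\mapsto g_1$, $a\mapsto1$, $b\mapsto g_2$, $y\mapsto g_3$ is a grading of $\Lambda$ by the group $\operatorname{GL}(W)$. So $A_{\mathbf g}$ is a smash product, with underlying space $\Lambda\otimes(k\oplus W)$. Isomorphisms between such algebras are called *labelled* if they preserve the numbering of the vertices.

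**Lemma 12.** *There is a labelled isomorphism $A_{\mathbf g}\cong A_{\mathbf h}$ if and only if $\mathbf g$ and $\mathbf h$ are simultaneously conjugate.*

*Proof.* Sufficiency is clear. For necessity, consider the multiplication $J/J^2\times J/J^2\to J^2/J^3$. Inside $e_1(J/J^2)e_1=kx\oplus W$, the space $W$ is the set of elements of square zero, and $kx$ is the annihilator of $a$. The same holds at vertex $2$, with $y$ and $b$. A labelled isomorphism thus rescales $x,y,a,b$ modulo $J^2$ and induces linear maps on the two copies of $W$. The relation involving $a$ shows that these maps agree. The other three relations show that this map conjugates $\mathbf g$ to $\mathbf h$. ∎

We use silting mutation [3]. Recall that $T\ge T'$ means $\operatorname{Hom}(T,T'[i])=0$ for all $i>0$. Left mutation replaces an indecomposable summand by the cone of its minimal left approximation by the other summands. It strictly decreases a silting complex, and right mutation is its inverse.

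A *labelled* silting complex over $A_{\mathbf g}$ is a basic one with its two summands ordered. Let $\sigma_1$ be left mutation of the second summand and $\sigma_2$ left mutation of the first. Put $T_0=(P_1,P_2)$. On triples, define the Hurwitz moves
$$\sigma_1\mathbf g=(g_2,\ g_2^{-1}g_1g_2,\ g_3),\qquad \sigma_2\mathbf g=(g_1,\ g_3,\ g_3^{-1}g_2g_3).$$
They give an action of the braid group $\operatorname{Br}_3$. For $W=0$, the next lemma is a Kauer move [17]. Related comparisons of tilting theories under deformation appear in [10].

**Lemma 13.** *The complex $\sigma_iT_0$ is tilting, and its endomorphism algebra has a labelled isomorphism with $A_{\sigma_i\mathbf g}$. Moreover,*
$$\sigma_1\sigma_2\sigma_1T_0\cong(P_2[1],P_1[1])\cong\sigma_2\sigma_1\sigma_2T_0.$$

*Proof.* The space $e_1A_{\mathbf g}e_2$ is generated by $b$ on either side. Hence $\sigma_1T_0=(P_1,X)$, where $X$ is the complex $P_2\xrightarrow{b}P_1$ in degrees $-1,0$. We write endomorphisms of $X$ as pairs of components in these degrees.

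First suppose that $W=0$. Then $T=P_1\oplus X$ is tilting, because $\Lambda$ is symmetric. Let $x'=ba$ on $P_1$ and $y'=(-y,0)$ on $X$. Let $a'\colon P_1\to X$ be the inclusion, and let $b'\colon X\to P_1$ be given by $x$.

These maps satisfy the relations of $\Lambda$. Two of the relations require homotopies: $a'x'$ is null-homotopic by means of $a$, and $(a'b')^3-y'^3=(y^3,x^3)$ is null-homotopic by means of $ababa$. The resulting homomorphism $\Lambda\to\operatorname{End}(T)$ sends the two socle elements to $x^3$ and $(0,x^3)$. The latter is not null-homotopic, since $h\mapsto hb$ is injective on $e_2\Lambda e_1$. So the homomorphism is injective. It is bijective, since the Cartan form takes the value $18$ on $[T]=2[P_1]-[P_2]$.

For general $W$, put $w_1'=w_1$ on $P_1$ and $w_2'=((g_2^{-1}w)_2,w_1)$ on $X$. Composition with these chain maps identifies the endomorphism complex of $T$ with the previous one tensored with $k\oplus W$. So $T$ is again tilting, and its endomorphism algebra has underlying space $\Lambda\otimes(k\oplus W)$. Direct substitution gives
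$$x'w_1'=(g_2w)_1'x',\quad a'w_1'=w_2'a',\quad b'w_2'=(g_1w)_1'b',\quad y'w_2'=(g_2g_3g_2^{-1}w)_2'y'.$$
The new triple $(g_2,g_1,g_2g_3g_2^{-1})$ is conjugate to $\sigma_1\mathbf g$.

To exchange the two vertices, use $w_2$ and $(g_2w)_1$ as the new loops. This replaces $\mathbf g$ by $(g_3,g_2,g_2^{-1}g_1g_2)$. Exchanging, mutating, and exchanging again yields $(g_1,g_3,g_3^{-1}g_2g_3)$. This proves the assertion for $\sigma_2$.

Finally, consider the triangle $P_2\to P_1\to X\to P_2[1]$. The map $P_1\to X$ is a left approximation, because $e_1A_{\mathbf g}e_2=b\,e_2A_{\mathbf g}e_2$. The map $X\to P_2[1]$ is one because $\operatorname{Hom}(P_1,P_2[1])=0$. So the successive mutations are
$$(P_1,P_2),\quad(P_1,X),\quad(P_2[1],X),\quad(P_2[1],P_1[1]).$$
The other sequence is symmetric. ∎

The following classification extends the braid description for the ordinary Brauer line in [23]. Its method follows Aihara and Mizuno [4].

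**Proposition 14.** *Every silting complex over $A_{\mathbf g}$ is tilting. The mutations $\sigma_1,\sigma_2$ define an action of $\operatorname{Br}_3$ on the labelled tilting complexes. For each labelled $T$, the map $\beta\mapsto\beta T$ is a bijection from $\operatorname{Br}_3$ onto the isomorphism classes of basic tilting complexes, with labels forgotten. The endomorphism algebra of $\beta T_0$ has a labelled isomorphism with $A_{\beta\mathbf g}$.*

*Proof.* The two mutation sequences in Lemma 13 form a hexagon of two-term silting complexes. Each two-term silting complex has exactly two two-term neighbours, and a finite connected component of their mutation graph is the whole graph [1, Theorems 2.18 and 3.2, Corollary 2.38]. So there are just six.

By Lemma 13, every iterated left mutation $T$ of $T_0$ is tilting with endomorphism algebra of the form $A_{\mathbf h}$. Thus the interval between $T$ and $T[1]$ is finite for all such $T$. By [4, Theorem 2.4], this implies that all intervals of silting complexes are finite. By [2, Theorem 3.5], any $T'\le T$ is then reached from $T$ by left mutations.

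Every silting complex has a shift below $T_0$. So Lemma 13 applies at every labelled silting complex. The braid relation therefore holds, and $\Delta=\sigma_1\sigma_2\sigma_1$ acts by shifting and exchanging the labels. This proves everything except injectivity.

First we claim that $T'\le\sigma_1T$ and $T'\le\sigma_2T$ imply $T'\le T[1]$. We may assume $T=T_0$. Then $T'$ has no cohomology in positive degrees. Put $M=H^0(T')$. The equality $\operatorname{Hom}(X,T'[1])=0$ gives $Me_2=Mb$, and symmetrically $Me_1=Ma$. Nakayama's lemma yields $M=0$, as claimed.

Next we show that two positive words leading from $T$ to the same unlabelled complex $T'$ are equal in $\operatorname{Br}_3$. We use induction on the size of the interval between $T'$ and $T$. If $T'=T$, both words are empty. If the words begin with the same mutation, the induction hypothesis applies after that step. Otherwise the claim gives $T'\le T[1]$. Choose a positive word leading from $\Delta T$ to $T'$, and let it be preceded by $\Delta$. Since $\Delta$ can begin with either mutation, the preceding case shows that the resulting braid equals both given words.

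Multiplication by a large power of the central element $\Delta^2$, which acts as $[2]$, makes any two braids positive. Injectivity follows. ∎

Let $S_{\mathbf g}\subseteq\operatorname{Br}_3$ be the stabilizer of the simultaneous conjugacy class of $\mathbf g$.

**Proposition 15.** *A subgroup of index at most two in $\operatorname{DPic}(A_{\mathbf g})/\operatorname{Out}(A_{\mathbf g})^0$ maps onto $S_{\mathbf g}$ with finite kernel.*

*Proof.* By Proposition 14, the labelled tilting complexes form two free $\operatorname{Br}_3$-orbits. The derived Picard group acts on them and commutes with mutation. Let $\mathcal D$ be the subgroup preserving the orbit of $T_0$. For $F\in\mathcal D$, write $FT_0\cong\beta_FT_0$. Then $F\mapsto\beta_F^{-1}$ is a homomorphism.

By Rickard's theorem [21], a braid $\beta$ is of the form $\beta_F$ precisely when the endomorphism algebra of $\beta T_0$ has a labelled isomorphism with $A_{\mathbf g}$. Lemma 12 and Proposition 14 therefore identify the image with $S_{\mathbf g}$. The kernel consists of the outer automorphisms which fix both vertices. It contains $\operatorname{Out}(A_{\mathbf g})^0$ with finite index. ∎

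**Theorem 16.** *Let $k$ be an algebraically closed field which is not algebraic over a finite field. There is a $k$-algebra $A$ of dimension $72$, with two simple modules, such that $\operatorname{DPic}(A)/\operatorname{Out}(A)^0$ is not finitely generated. More precisely, a subgroup of finite index maps, with finite kernel, onto $\mathbb Z\times F_\infty$, where $F_\infty$ is free of countably infinite rank.*

*Proof.* Choose $\omega$ with $\omega^2+\omega+1=0$, and $\theta\in k^\times$ which is not a root of unity. Put $t=\omega(\theta+\theta^{-1}-2)$, and
$$h_1=\begin{pmatrix}\omega&1\\0&1\end{pmatrix},\qquad h_2=\begin{pmatrix}1&0\\t&\omega\end{pmatrix},\qquad v=\begin{pmatrix}1\\0\end{pmatrix}.$$
On $W=k^2\oplus k$, define
$$g_1=\begin{pmatrix}h_1&0\\0&1\end{pmatrix},\qquad g_2=\begin{pmatrix}h_2&0\\0&1\end{pmatrix},\qquad g_3=\begin{pmatrix}\omega\cdot1_{k^2}&v\\0&1\end{pmatrix}.$$
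Each $g_i$ is annihilated by the polynomial $(Z-1)(Z-\omega)$, so $g_i^3=1$. Set $A=A_{\mathbf g}$. It has dimension $18\cdot4=72$.

The pure braid group has finite index in $\operatorname{Br}_3$ and equals $\langle\Delta^2\rangle\times F$, where $F$ is free on $\sigma_1^2$ and $\sigma_2^2$. The group $S_{\mathbf g}$ contains $\Delta^2$, which acts as a shift. In view of Proposition 15, it suffices to show that $S=S_{\mathbf g}\cap F$ is not finitely generated. By [16], a finitely generated subgroup of a free group which contains a nontrivial normal subgroup has finite index. We show that $S$ contains such a normal subgroup and has infinite index.

The move $\sigma_i^2$ conjugates the entries in positions $i,i+1$ by their product, and leaves this product unchanged. Let $\mathbf g'$ be any triple in the $F$-orbit of $\mathbf g$. Each $g_i'$ is conjugate to $g_i$ in the affine group of $k^2$. So the linear part of $g_2'g_3'$ is conjugate to $\omega h_2$. The characteristic polynomial of $g_2'g_3'$ is therefore
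$$(Z-1)(Z-\omega)(Z-\omega^2)=Z^3-1.$$
Hence $\sigma_2^6$ fixes every triple in the orbit, and $S$ contains the normal closure of $\sigma_2^6$ in $F$.

The matrix $h=h_1h_2$ has eigenvalues $\omega\theta$ and $\omega\theta^{-1}$. These are not roots of unity, so $h_1$ and $h_2$ have no common eigenvector. The centralizer of $g_1,g_2$ thus consists of the maps which are scalar on each of the summands $k^2$ and $k$. Up to simultaneous conjugation, $\sigma_1^{2r}\mathbf g$ is obtained from $\mathbf g$ by replacing $v$ with $h^rv$. Its conjugacy class therefore determines the line $kh^rv$. Since $t\ne0$, the vector $v$ is not an eigenvector of $h$. Since $\theta^2$ is not a root of unity, the lines $kh^rv$ are pairwise distinct. So $S$ has infinite index in $F$, which completes the proof. ∎
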